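# DBI Inflation and the Largest Amplification from a Warp Feature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a peak in the warp factor can amplify the curvature perturbations of a Dirac-Born-Infeld (DBI) inflaton. Let $A=1+\frac23\max(fV\epsilon_V)$ be the amplification predicted by the slow roll formula. We prove that, on every scale, a rising warp factor amplifies the power spectrum by at most a constant times $A^2$, and a single peak of any shape and width by at most a constant times $A^3$. Both exponents are optimal. In particular, an explicit peak with $n$ terraces gives $A^{3-1/n}$, up to logarithms, over a broad band of modes. In terms of the smallest speed of sound, the optimal scaling is $c_s^{-6}$ rather than $c_s^{-2}$. By the usual power counting, the terraced peak stays weakly coupled up to $\mathcal P_{\mathcal R}\sim\mathcal P_0^{1/4+\varepsilon}$, where $\mathcal P_0$ is the unamplified spectrum, whereas the slow roll mechanism stops at $\mathcal P_0^{2/3}$. The results hold to leading order in $\epsilon_V$ and involve no expansion in the warp factor or its derivatives.

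## 1 Introduction

Primordial black holes (PBHs) are a candidate for the dark matter, and their formation would probe a part of inflation which the cosmic microwave background (CMB) does not reach. Producing them abundantly requires the curvature spectrum to grow from $\mathcal P_0\simeq2\cdot10^{-9}$ to about $10^{-2}$ on small scales. It is therefore useful to know the largest amplification that a given mechanism can supply.

In DBI inflation [1] the inflaton is the position of a brane in a warped throat, and a large warp factor $f$ lowers the speed of sound $c_s$. Kamenshchik, Tronconi and Venturi [2] showed that a sharp gaussian peak in $f$ amplifies the spectrum even when the potential is featureless. For a peak crossed in a few e-folds they estimated an amplification of order
$$
A=1+\tfrac23\max\,(fV\epsilon_V),\tag{1}
$$
which is the slow roll (SR) value of $c_s^{-2}$ at the top. Their estimate does not cover modes which re-enter the sound horizon, and they left the validity of the linear approximation open.

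Several related effects are known. Steps in the warp factor arise in duality cascades [3], and their imprint has been computed for moderate heights [4]. Perturbations can grow when $c_s$ increases rapidly [5], after a prescribed sudden drop of $c_s$ [6], and by resonance when $f$ oscillates many times [7]. Successive steps in the potential can act constructively [8], and a recent DBI model combines features in $f$ and $V$ [9]. On the other hand, weak coupling in slow roll requires $\mathcal P_{\mathcal R}\ll c_s^4$ [10], which is a serious obstacle to PBH formation from a small speed of sound [11]. To our knowledge, the largest amplification allowed by a feature of given height has not been determined.

In the present article we solve this problem at the level of exponents. We prove that, for all $k$,
$$
\mathcal P_{\mathcal R}(k)\le CA^2\,\mathcal P_0\quad\text{(rising warp factor)},\qquad
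\mathcal P_{\mathcal R}(k)\le CA^3\,\mathcal P_0\quad\text{(single peak)},\tag{2}
$$
where $C$ is a numerical constant, and that neither exponent can be lowered. Our examples use the matching conditions of [3,4] and the ideas of constructive steps [7,8] and of growth with increasing $c_s$ [5]. The new results are the bounds (2), a profile which attains the exponent 3 in the limit, and its range of weak coupling.

In Section 2 we describe the homogeneous dynamics. In Section 3 we prove (2), build the optimal models and examine the linear approximation. Section 4 contains our conclusions.

## 2 Formalism

We take the lagrangian and the potential of [2],
$$
\mathcal L=\sqrt{-g}\left[\frac{1-\sqrt{1-f(\partial\phi)^2}}{f}-V\right],\qquad V=V_*e^{\beta\phi/M_P},\qquad \epsilon_V=\frac{\beta^2}{2},
$$
with an arbitrary warp factor $f(\phi)\ge0$. We write $c$ for the speed of sound. On a flat FLRW background
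$$
c^2=1-f\Big(\frac{d\phi}{dt}\Big)^2,\qquad \rho=V+\frac{c^{-1}-1}{f},\qquad \rho+P=\frac1c\Big(\frac{d\phi}{dt}\Big)^2 .
$$

From now on a dot denotes $d/dN$, with $N=\ln a$. We define
$$
v=\frac{|\dot\phi|}{\beta M_P},\quad p=\frac vc,\quad r=\frac1p,\quad K=pv,\quad E=\frac K{1+c},\quad F=\beta^2M_P^2H^2f .
$$
Thus $v$ and $p$ are the velocity and momentum in units of their canonical SR value. Also $\rho-V=\beta^2M_P^2H^2E$ and $\epsilon_1\equiv-\dot H/H=\beta^2K/2$. These definitions imply
$$
c^{-1}=1+FE,\qquad p^2=E(2+FE),\qquad v^{-2}=r^2+F .\tag{3}
$$
The continuity and Friedmann equations give exactly $\dot E=(3-\beta^2E)(v-K)$.

We work to leading order in $\epsilon_V$, that is, in the limit $\beta\to0$ with $F$ a fixed function of $\phi/(\beta M_P)$. Then $H$ is constant, $F=\frac23fV\epsilon_V$, $A=1+\max F$, and
$$
\dot E=3(v-K).\tag{4}
$$
No other approximation is made for the background or the linear perturbations.

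We assume that $F$ is Lipschitz and constant outside a bounded interval, and that the field starts on the SR attractor. We call $F$ *rising* if it never decreases along the motion. We call it a *single peak* if it is first non-decreasing and then non-increasing. The gaussian of [2], with its far tails cut off, is a single peak.

### 2.1 Inflationary solutions

Differentiating (3) and using (4) gives
$$
\frac{\dot p}{p}=3(r-1)+j,\qquad \frac{\dot v}{v}=-j-g,\tag{5}
$$
where
$$
j=\frac{E^2\dot F}{2p^2},\qquad g=2cj+3c^2(1-r).
$$
For constant $F$ one has $p-1\propto e^{-3N}$, so the attractor is $p=1$. We shall use three further properties.

- The condition $p\ge1$ is preserved while $F$ does not decrease, and $p\le1$ is preserved while $F$ does not increase.
- Initially $E\le\frac12$. If $E=\frac12$, then $p\ge1$ by (3), and so $\dot E\le0$. Hence $E\le\frac12$ always, which gives $v\le1$ and $c\le r^2$.
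- Whenever $p\ge1$, we have $v\ge A^{-1/2}$ and $v\ge c$.

## 3 Curvature Perturbations

Let $\kappa=k/(aH)$, $x=v\kappa$ and $\omega=c\kappa=rx$. The Mukhanov-Sasaki equation [12], with $z^2=2a^2M_P^2\epsilon_1/c^2$, is equivalent to
$$
\dot{\mathcal R}=\omega^2b,\qquad \frac{d}{dN}(aKb)=-aK\mathcal R ,\tag{6}
$$
where the first equation defines $b$. We normalise the modes so that $\mathcal P_{\mathcal R}=|\mathcal R(N=\infty)|^2$. Before the feature, the Bunch-Davies solution is
$$
\mathcal R=\frac{\mathcal P_0^{1/2}}{v}(1-ix)e^{ix},\qquad b=-\frac{\mathcal P_0^{1/2}}{v}e^{ix},\qquad \mathcal P_0=\frac{H^2}{8\pi^2M_P^2\epsilon_V}.\tag{7}
$$

Equations (4) and (6) contain $F$ but not $\dot F$. Therefore $E$, $\mathcal R$ and $Kb$ are continuous across a step in $F$, and a step is the limit of smooth monotonic ramps. Bounds which do not depend on the slope of $F$ thus extend to steps, and examples with steps yield smooth examples.

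It is convenient to introduce $U=p\mathcal R+(3-2p)b$. From (5) and (6),
$$
\dot b=-rU+gb,\qquad \dot U=(j-1)U+(rx^2+m)\,b,\tag{8}
$$
with $m=9(1-r)-3j+(3-2p)g$. The variables $\eta=vb$ and $\chi=vU/x$ then obey
$$
\dot\eta=-\omega\chi-j\eta,\qquad \dot\chi=\omega\eta+j\chi+\frac mx\,\eta .\tag{9}
$$
For $p\ge1$, the inequality $c\le r^2$ gives
$$
|g|\le3r^2(1-r+|j|),\qquad |m|\le15(1-r+|j|),\tag{10}
$$
and the definition of $U$ gives $|\mathcal R|\le|U|+2|b|$.

We measure the size of a mode by
$$
\|\mathcal R\|^2=|b|^2+\frac{|U|^2}{\max(1,x^2)} .
$$
For the vacuum (7), $\|\mathcal R\|^2\le2\mathcal P_0/v^2$. The symbols $\lesssim$ and $\asymp$ mean inequality and equality up to numerical constants independent of $F$ and $k$.

### 3.1 Evolution across a peak

The crossing of a single peak consists of at most four consecutive phases:

i) $F$ rises, and $p\ge1$;

ii) $F$ falls, and $p\ge2$;

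iii) $F$ falls, and $1\le p\le2$;

iv) $F$ falls, and $p\le1$.

We estimate the growth of a mode in each of them. The equations have real coefficients, so it suffices to consider real solutions.

**Phases i) and iii).** Write $j_\pm=\max(\pm j,0)$. We show that on any interval starting at $N_0$, on which $p\ge1$ and $\int j_-\,dN\le1$,
$$
\|\mathcal R\|(N)\lesssim\left(\frac{v(N_0)}{v(N)}\right)^2\|\mathcal R\|(N_0).\tag{11}
$$

By (5), $\dot v/v\le-j_++3j_-$. Hence, for $N'<N$,
$$
v(N)\lesssim v(N')\,e^{-\int_{N'}^Nj_+},\qquad x(N)\lesssim x(N')\,e^{-\int_{N'}^N(1+j_+)}.\tag{12}
$$
Let $N_a\ge N_0$ be the first time at which $x\le1$. Before $N_a$, (10) and (12) give $\int|m|\,dN/x\lesssim1$. By (9), $(\chi^2+\eta^2)^{1/2}$ then grows at most by the factor
$$
\exp\int\Big(|j|+\frac{|m|}{x}\Big)dN\lesssim \frac{v(N_0)}{v(N)} .
$$
Since $\|\mathcal R\|=(\chi^2+\eta^2)^{1/2}/v$ for $x\ge1$, this proves (11) up to $N_a$.

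After $N_a$, put $\tau=N-N_a$ and $v_a=v(N_a)$. Then $v\lesssim v_a$ and $x\le(v/v_a)e^{-\tau}$. Consider
$$
G=E\mathcal R-2Kb=v(U-3b)-cE\mathcal R .
$$
Equations (4) and (6) give
$$
\dot G+G=E\omega^2b+(3v-cE)\mathcal R .
$$
We have $cE\le v$, $E\omega^2\le vx^2$ and $|b|\le|\mathcal R|+|G|/v$. Therefore
$$
|\dot{\mathcal R}|\le x^2|b|\lesssim e^{-2\tau}\Big(|\mathcal R|+\frac{|G|}{v_a}\Big),\qquad 
\frac{|\dot G+G|}{v_a}\lesssim|\mathcal R|+e^{-2\tau}\frac{|G|}{v_a}.
$$
The second inequality bounds $|G|/v_a$ by a constant times the sum of its initial value and the running maximum of $|\mathcal R|$. Inserting this in the first and applying Gronwall's inequality gives $|\mathcal R|+|G|/v_a\lesssim\|\mathcal R\|(N_a)$. It follows that $|b|+|U|\lesssim(v_a/v)\|\mathcal R\|(N_a)$, which completes the proof of (11).

In phase i) we have $j_-=0$, so (7) and (11) give
$$
\|\mathcal R\|\lesssim\mathcal P_0^{1/2}/v^2\le A\,\mathcal P_0^{1/2}.\tag{13}
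$$
In phase iii), (5) gives $\int j_-\,dN\le\ln2$ and $\dot v/v\ge\dot p/p$. Thus $v$ falls by at most a factor 2, and $\|\mathcal R\|$ grows by at most a constant factor.

**Phase ii).** Let $X=\max(x,p^{1/3})$ and $W=U/X$. Then (8) becomes
$$
\dot b=-rXW+gb,\qquad \dot W=\Big(j-1-\frac{\dot X}{X}\Big)W+\frac{rx^2+m}{X}\,b .
$$
The coefficient in parentheses equals $2j+g$ if $X=x$, and $\frac23j-r$ otherwise. Since $j\le0$, it is at most $|g|$. Moreover $r|x^2-X^2|/X\le r^{1/3}$. Using (10),
$$
\frac{d}{dN}\ln(b^2+W^2)\lesssim r^{1/3}(1+|j|)\le r^{1/3}\,\frac{\dot r}{r},
$$
where the last step uses $\dot r/r=3(1-r)+|j|$ and $r\le\frac12$. The integral of the right hand side is less than 3.

Now $X\ge\max(1,x)$ throughout, and the two are comparable when the phase ends at $p=2$. Hence $\|\mathcal R\|$ again grows by at most a constant factor.

**Phase iv).** Let the phase start at $N_0$, with $p=1$ and $v=v_0$. We show that
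$$
|b|\lesssim\frac{K}{v_0}\|\mathcal R\|(N_0),\qquad |\mathcal R|\lesssim(1+x)\frac{v}{v_0}\|\mathcal R\|(N_0).\tag{14}
$$
Here a mode may cross the sound horizon arbitrarily many times, and we cannot afford to lose a constant at each crossing. We therefore construct a non-increasing function of the state.

Define
$$
y=\frac{\mathcal R}{v},\qquad B=\frac bK,\qquad S=\frac{y+pB}{x}.
$$
In this phase $j\le0$ and $g\le0$. Equations (5) and (6) can be written as $d/dN=rD_1+|j|D_2+|g|D_3$, where the three vector fields act as follows.

| | $y$ | $B$ | $x$ | $p$ | $S$ |
|---|---|---|---|---|---|
| $D_1$ | $x^2B$ | $-y-(6-5p)B$ | $-px$ | $3p(1-p)$ | $\big(x-\frac{3p(1-p)}{x}\big)B$ |
| $D_2$ | $-y$ | $0$ | $x$ | $-p$ | $-2S$ |
| $D_3$ | $-y$ | $-2B$ | $x$ | $0$ | $-2S-\frac{pB}{x}$ |

Note that $D_1B=-xS-6(1-p)B$. Set
$$
\psi=3\min(1,x^{-2}),\qquad h=S^2+\tfrac13\max\{0,\min(S^2,SB)\},
$$
$$
Q=S^2+B^2+(1-p)\psi h,\qquad M=\max(|y|,|B|).
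$$
We claim that
$$
L=\begin{cases}Q,&SB>0,\\ \min(Q,M^2),&SB\le0\end{cases}
$$
does not increase. All derivatives below are taken almost everywhere. We use $\psi_x\le0$ and
$$
D_1[(1-p)\psi]=-p(1-p)(3\psi+x\psi_x)\le0 .
$$

*The case $SB>0$.* Take $S,B>0$. Then $h\le\frac43S^2$, and $h$ is non-decreasing in both variables. The quantity $(B\partial_S-S\partial_B)h$ equals $\frac83SB$ for $S<B$, and $2SB+\frac13(B^2-S^2)$ for $S>B$. In both cases it is at most $\frac{10}3B^2$. Since $x\psi\le3$ and $\psi\le3$,
$$
D_1Q\le(1-p)\big(-12+\tfrac{10}{3}x\psi\big)B^2\le0,\qquad D_2Q\le-4S^2+p\psi h\le0 .
$$
Finally $D_3$ increases none of $S$, $B$ and $\psi$, so $D_3Q\le0$.

*The case $SB<0$.* Take $B>0$ and $S=-x\theta$ with $\theta>0$, so that $y=-(x^2\theta+pB)$. From the table, $|y|$ does not increase, and $B$ does not increase when $B\ge|y|$. Hence $M$ does not increase.

It remains to consider $Q$ where $Q<M^2$. Here $Q=wS^2+B^2$ with $w=1+(1-p)\psi$. Since $Q\ge B^2$, we must have $Q<y^2$, and this implies
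$$
(w-x^2)\,\theta<2B .\tag{15}
$$
Direct differentiation gives
$$
D_1Q=(1-p)\Big[-p(3\psi+x\psi_x)x^2\theta^2+2(3wp-x^2\psi)\theta B-12B^2\Big].
$$
For $x\le1$ the bracket is at most $6(w-x^2)\theta B-12B^2$, which is negative by (15). For $x\ge1$ it equals $-3p\theta^2+6(wp-1)\theta B-12B^2$. Since $wp-1\le4p-3p^2-1\le2p\le2\sqrt p$, this is at most $-3(\sqrt p\,\theta-2B)^2$.

For the other two vector fields,
$$
D_2Q\le(p\psi-4w)S^2\le0,\qquad D_3Q\le-4wx^2\theta^2+2w\theta B-4B^2 .
$$
The last expression is negative if $w\theta\le2B$. If $w\theta>2B$, then (15) gives $2w\theta B-4B^2<2x^2\theta B<wx^2\theta^2$, so it is again negative.

*The boundaries.* At $S=0$ both definitions give $L=B^2$, so $L$ is continuous. At $B=0$ we have $\dot B=-rxS$. The solution therefore passes from $SB>0$ to $SB<0$, and $L$ can only jump downwards. This proves the claim.

By construction $|B|\le\sqrt L$ and $|y|\le(1+x)\sqrt L$. At $N_0$ we split the data as $(\mathcal R,b)=(U,0)+(-b,b)$. The first solution has $L=U^2/[v_0^2\max(1,x^2)]$, and the second has $L=b^2/v_0^2$. Adding the two solutions proves (14).

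**The bounds.** For a rising warp factor only phase i) occurs. Letting $N\to\infty$ in (13) gives the first bound in (2).

For a single peak, (13) and the estimates for phases ii) and iii) give $\|\mathcal R\|\lesssim A\mathcal P_0^{1/2}$ at the start of phase iv), or at late times if that phase is never reached. Since $v_0\ge A^{-1/2}$, Eq. (14) gives
$$
|b|\lesssim vA^{3/2}\mathcal P_0^{1/2},\qquad|\mathcal R|\lesssim(1+x)\,vA^{3/2}\mathcal P_0^{1/2}\tag{16}
$$
throughout phase iv). Letting $N\to\infty$ proves the second bound in (2).

The height $A$ entered only through $v\ge A^{-1/2}$ at times when $p\ge1$. At such times $v\ge c_{\min}$ as well, where $c_{\min}$ is the smallest speed of sound reached. Therefore a single peak also satisfies
$$
\mathcal P_{\mathcal R}(k)\le C\,c_{\min}^{-6}\,\mathcal P_0 .\tag{17}
$$

### 3.2 Model building

We now show that the exponents in (2) and (17) are optimal. Subscripts $\mp$ denote values just before and after a step. Put $\xi=p\mathcal R/\kappa=\chi-(3-2p)\eta/x$. The continuity of $\mathcal R$ and $Kb$ gives
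$$
\xi_+=\varrho\,\xi_-,\qquad \eta_+=\eta_-/\varrho,\qquad \varrho=p_+/p_-,\tag{18}
$$
where $p_+$ follows from (3) at fixed $E$.

**A single step.** Let $F$ jump from $0$ to $A-1$. Then $E=\frac12$ and $\varrho^2=(A+3)/4$. After the step $j=0$ and $m=O(e^{-3N})$, so $\int|m|\,dN/x=O(1/k)$. For large $k$, Eq. (9) therefore describes a rotation by the angle $\Theta=\int\omega\,dN\propto k$.

At late times $\mathcal R=-b=-A^{1/2}\eta$. Using (7), we obtain
$$
\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}=\frac{A(A+3)}{4}\sin^2\Theta+\frac{4A}{A+3}\cos^2\Theta+O(1/k).\tag{19}
$$
The first bound in (2) is thus attained up to a constant.

**A terraced peak.** Fix $n\ge1$, let $\lambda$ be large, and consider the levels
$$
F_i=\lambda^{2i}-1,\qquad i=0,\dots,n,\qquad A=\lambda^{2n}.
$$
Starting from $F_0=0$, let the warp factor step up from $F_{i-1}$ to $F_i$ at the time $N_i^\uparrow$, and back down from $F_i$ to $F_{i-1}$ at $N_i^\downarrow$, where
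$$
N_i^\uparrow=(i-1)\ln\lambda,\qquad N_i^\downarrow=\ln(A\ln\lambda)-(i-1)\ln\lambda .\tag{20}
$$
Since $\phi$ is monotonic, this defines a single peak $f(\phi)$. We follow the band $k_0\le k\le2k_0$, where $k_0$ is the mode with $\kappa=Ae^{-N}$. In the rest of this subsection constants may depend on $n$, and $\tau$ is the number of e-folds since the most recent step.

*The ascent.* Suppose that $p\asymp1$ just before the $i$-th step. Then $E\asymp\lambda^{1-i}$, and (3) gives $p_+\asymp\lambda$. On level $i$ we have
$$
v\asymp\lambda^{-i},\qquad p-1\asymp\lambda e^{-3\tau},\qquad x\asymp\lambda^{2(n-i)+1}e^{-\tau}.
$$
In particular $p=1+O(\lambda^{-2})$ at the next step, so these estimates hold on every level.

By (10),
$$
\int\frac{|m|}{x}\,dN\lesssim\int_0^\infty\frac{\min(1,\lambda e^{-3\tau})}{\lambda e^{-\tau}}\,d\tau\lesssim\lambda^{-2/3}.
$$
Hence on level $i$ the vector $(\chi,\eta)$ rotates by $\Theta_i=\int\omega\,dN$, up to a relative error $O(\lambda^{-2/3})$. Each angle is proportional to $k$, and $\Theta_i\gtrsim\lambda^{2/3}$. At each upward step $x_-\gtrsim\lambda^2$ and $x_+\gtrsim\lambda$, so (18) gives
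$$
\chi_+=\varrho\chi_-+O(\lambda^{-1}|\eta_-|),\qquad \eta_+=O(\lambda^{-1}|\eta_-|),\qquad\varrho\asymp\lambda .
$$

Since the angles wind many times across the band, each of the $n$ conditions
$$
|\cos\Theta_i|\ge\frac1{4n}\quad(i<n),\qquad|\sin\Theta_n|\ge\frac1{4n}
$$
fails on a fraction at most $1/(4n)+o(1)$ of it. They all hold, therefore, on more than half of the band.

For these modes every step multiplies the amplitude by a factor of order $\lambda$, starting from $|\chi|=|\eta|=\mathcal P_0^{1/2}$. At the end of the top level we thus have $|\chi|\lesssim|\eta|\asymp\lambda^n\mathcal P_0^{1/2}$, with $x\ll1$. Consequently
$$
|b|\asymp A\,\mathcal P_0^{1/2}
$$
and
$$
p=1+o(1),\qquad x\asymp\frac1{\lambda\ln\lambda},\qquad\mathcal R=-b\,(1+o(1)).\tag{21}
$$

*The descent.* Assume (21) just before the step from level $i$ to level $i-1$, with $i\ge2$. Then $E\asymp\lambda^{-i}$, and (3) gives $p_+\asymp1/\lambda$. On the new level
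$$
p=1-(1-p_+)e^{-3\tau},\qquad v\asymp\lambda^{1-i},\qquad x\asymp\frac{e^{-\tau}}{\ln\lambda},
$$
and $K$ increases. Also $|b_+|\asymp|b_-|$, because $K=(1+c)E$.

Integrating (6) gives
$$
\mathcal R(\tau)=\mathcal R(0)+b_+\Gamma(\tau)-(T\mathcal R)(\tau),\tag{22}
$$
where
$$
\Gamma(\tau)=\int_0^\tau\omega^2\,\frac{(aK)_+}{aK}\,d\tau',\qquad (T\mathcal R)(\tau)=\int_0^\tau\frac{\omega^2}{aK}\left(\int_0^{\tau'}aK\mathcal R\,d\tau''\right)d\tau' .
$$
Changing the integration variable to $p$, we find
$$
\Gamma(\infty)\asymp\frac{p_+}{\ln^2\lambda}\int_{p_+}^1\frac{dp}{p^3}\asymp\frac{\lambda}{\ln^2\lambda},
$$
while $\Gamma(\infty)-\Gamma(1)\lesssim1/\lambda$.

Since $K$ increases and $p\gtrsim\max\{1/\lambda,\min(\tau,1)\}$, the norm of $T$ on bounded functions satisfies
$$
\|T\|\le\int_0^\infty\omega^2\min(\tau,1)\,d\tau\lesssim\frac1{\ln^2\lambda}\int_0^\infty\frac{e^{-2\tau}}{p}\,d\tau\lesssim\frac1{\ln\lambda}.
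$$
Therefore $|\mathcal R|\lesssim|b_+|\Gamma(\infty)$ on the whole level, and $\mathcal R=b_+\Gamma(\infty)(1+o(1))$ uniformly for $\tau\ge1$.

The next step comes at $\tau=\ln\lambda$. By then $K$ has relaxed to a constant, and the second equation in (6) gives $b=-\mathcal R(1+o(1))$. Thus (21) is restored, and the amplitude has been multiplied by a factor of order $\lambda/\ln^2\lambda$.

After the last step $F=0$ and $\omega\lesssim e^{-\tau}/\ln\lambda$, and $K$ again increases. Both $\Gamma$ and $\|T\|$ are then $O(1/\ln^2\lambda)$, so $\mathcal R$ changes only by a relative amount $o(1)$.

Collecting the $n-1$ factors from the descent, we conclude that on more than half of the band
$$
\boxed{\ \frac{\mathcal P_{\mathcal R}(k)}{\mathcal P_0}\asymp\frac{A^{3-1/n}}{(\ln A)^{4(n-1)}}\ }\tag{23}
$$

The feature lasts $\ln A+O(\ln\ln A)$ e-folds. The speed of sound is smallest just after the last upward step, where $c_{\min}\asymp\lambda^{-n-1}$. Up to logarithms, (23) is therefore $c_{\min}^{-(6n-2)/(n+1)}$. Since $n$ is arbitrary, neither the exponent 3 in (2) nor the exponent 6 in (17) can be lowered.

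The three powers of $A$ have distinct origins. The first comes from particle production during the ascent. The second is the SR factor (1), acquired when the mode freezes at the top. The third comes from the descent, where each step briefly returns the frozen mode to the sound horizon.

### 3.3 Validity of the linear approximation

This subsection uses the customary power counting for weak coupling [10,11]. It is not a computation of loop corrections.

Write $\phi=\phi_0(t+\pi)$, with $\mathcal R=-H\pi$. The argument of the square root in the lagrangian becomes
$$
c^2-(1-c^2)\left[2\partial_t\pi+(\partial_t\pi)^2-\frac{(\nabla\pi)^2}{a^2}\right],
$$
with $c$ evaluated at $t+\pi$. The expansion in $\pi$ is controlled by
$$
\frac{|\dot{\mathcal R}|}{c^2}=\kappa^2|b|,\qquad\frac{\kappa|\mathcal R|}{c},\qquad\frac{|\mathcal R|}{\Delta N},\tag{24}
$$
where $\Delta N$ is the time scale on which the background varies. In slow roll, at horizon crossing, the first two give the known condition $\mathcal P_{\mathcal R}\ll c^4$. Together with $\mathcal P_{\mathcal R}=\mathcal P_0/c^2$, this limits the SR mechanism to $\mathcal P_{\mathcal R}\ll\mathcal P_0^{2/3}$.

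For the terraced peak, replace each step by a ramp of duration $\Delta N=\lambda^{-2}/(1+x_-)$, with $x_-$ evaluated for $k_0$. By (4) and (6), the matching conditions then change by relative amounts $o(1)$, and (23) is unaffected. Modes with $k>\lambda^5k_0$ have $\omega\Delta N\gg1$ on every ramp and evolve adiabatically. We therefore test all modes with $k\le\lambda^5k_0$ while the feature is crossed. Below, $\lambda^{O(1)}$ denotes a power independent of $n$.

During the ascent and on the top level, (13) gives $|b|\lesssim\mathcal P_0^{1/2}/v^2$ and $|\mathcal R|\lesssim(1+x)\mathcal P_0^{1/2}/v^2$. The timing (20) gives $\kappa/v\lesssim\lambda^{O(1)}A$, and $1/c\lesssim\lambda/v$. During the descent we use (16), together with $x\lesssim\lambda^5$ and $c\gtrsim v\gtrsim A^{-1/2}$. In both cases each quantity in (24) is
$$
\lesssim\lambda^{O(1)}A^2\,\mathcal P_0^{1/2}=A^{2+O(1/n)}\,\mathcal P_0^{1/2}.
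$$

Given a small $\varepsilon>0$, choose $A=\mathcal P_0^{-1/4+\varepsilon}$ and $n$ sufficiently large. As $\mathcal P_0\to0$, all the parameters (24) tend to zero, while (23) gives
$$
\mathcal P_{\mathcal R}\ge\mathcal P_0^{1/4+4\varepsilon}.\tag{25}
$$
The final spectrum is far larger than $c_{\min}^4$. This is consistent with the SR bound of [10,11], because the last stage of the growth occurs after the speed of sound has left its minimum.

## 4 Conclusions

We have found the optimal growth exponents for a warp feature in DBI inflation with a featureless potential. The estimate of [2] is linear in the height $A$ of the feature. The largest amplification scales as $A^2$ for a rising warp factor and as $A^{3-o(1)}$ for a single peak. The upper bounds hold for all modes, including those which cross the sound horizon many times.

Much lower features can therefore give the same linear amplification. For instance, by (19) a single step reaches a factor $10^7$ with $A\simeq6\cdot10^3$ instead of $10^7$. The terraced peak also raises the amplitude compatible with weak coupling from $\mathcal P_0^{2/3}$ to $\mathcal P_0^{1/4+\varepsilon}$. For $\mathcal P_0=2\cdot10^{-9}$, the powers $\mathcal P_0^{2/3}$ and $\mathcal P_0^{1/4}$ are about $2\cdot10^{-6}$ and $7\cdot10^{-3}$. The second is of the order needed for PBH formation.

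These last figures only illustrate the scaling. We have not computed the constants in (23) or the non-gaussian corrections, and so we do not claim a PBH abundance at the observed value of $\mathcal P_0$. We have not shown that the exponent in (25) is the best one compatible with weak coupling. The bounds (2) are established at leading order in $\epsilon_V$, and they do not apply to warp factors with several peaks, such as the resonant ones of [7]. Whether a string compactification can produce the terraces (20) also remains open.
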